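\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\lv}{\mathfrak l}
\newcommand{\uu}{\mathfrak u}
\newcommand{\tc}{\mathfrak t}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The range of the double fibration transform]{First order equations for the range of the double fibration transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L25; Secondary 22E46, 32M10}

\begin{abstract}
We show that the range of the double fibration transform on a measurable flag domain is the kernel of a first order operator, for every homogeneous bundle in the good range. In particular, Schmid's equations characterise the discrete series however close the parameter lies to the walls.
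\end{abstract}

\maketitle

\section{Introduction}
The Penrose transform identifies the first cohomology of $\mathcal O(-k-2)$ on a suitable open subset of $\mathbb{CP}_3$ with the massless fields of helicity $k/2$ on a tube domain~\cite{EPW}. For $k\geq1$ the field equations are of first order. There are two assertions here, that the transform is injective and that every solution of the equations is a transform. For general flag domains it is the second that has caused difficulty.

Let $G$ be a simply connected complex semisimple group, $G_0$ a real form, and $K_0\subset G_0$ a maximal compact subgroup. A {\em flag domain\/} $D$ is an open $G_0$-orbit in a flag manifold $Z$ of~$G$. We shall suppose that $D$ is {\em measurable\/}, which means that $D=G_0/L_0$ with $L_0$ the centraliser of a torus in~$K_0$. This is automatic when $G_0$ and $K_0$ have equal rank, as for period domains. The {\em base cycle\/} $C=K_0/(L_0\cap K_0)$ is a compact complex submanifold of~$D$, of dimension $s$ say, and its translates define a double fibration
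\begin{equation}\label{fibration}
D\xleftarrow{\ \eta\ }X=G_0/(L_0\cap K_0)\xrightarrow{\ \tau\ }M=G_0/K_0
\end{equation}
of the kind treated by Eastwood~\cite{E}. For a homogeneous holomorphic bundle~$E$, restriction to these translates gives the {\em double fibration transform\/} $\mathcal P$ on $H^s(D,\mathcal O(E))$. Its range is annihilated by an operator $\mathcal D$ of first order, the first differential in the spectral sequence of \cite[Theorem~2.4]{E}. With the notation used there, our result is as follows.

\begin{theorem}\label{main}
Let $\mathcal Y$ be any irreducible homogeneous bundle on $Z$ having a non-zero holomorphic section, and let $E=\Omega_Z^{\mathrm{top}}\otimes\mathcal Y^*$. Then
$$0\to H^s(D,\mathcal O(E))\xrightarrow{\,\mathcal P\,}\Gamma(M,\tau_*^s\eta^*E)
\xrightarrow{\,\mathcal D\,}\Gamma\big(M,\tau_*^s(\Lambda_\mu^{1,0}\otimes\eta^*E)\big)$$
is exact.
\end{theorem}

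These bundles are exactly the irreducible homogeneous bundles on $Z$ in the {\em good range\/} of~\cite{KV}. The canonical bundle is included. The theorem holds equally on the complex cycle space and it can fail one step outside this range (see~\S\ref{particular}).

Injectivity follows readily from known irreducibility theorems. What is new is exactness in the middle. When $L_0$ is a torus, $\mathcal D$ is the operator of Schmid's thesis~\cite{S}, where exactness is proved for sufficiently negative~$E$. Hypotheses of this kind persist in the later work on the transform and the operator~\cite{B,BKZ,FHW,HP,WW,Wong}. Their purpose is to make the lower direct images vanish for reasons of weight alone, and they can become more severe as the rank grows. The alternative is to compute the direct images case by case. This is done for the canonical bundle on a flag domain of $\mathrm{SU}(3,1)$ in \cite[\S4]{E}, and Eastwood and Wolf~\cite{EW} developed a duality to assist with such computations. I know of no earlier description of the range that is valid throughout the good range.

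We shall not prove that the lower direct images vanish. Instead we show that the obstructions they might carry lie in certain {\em low\/} $K$-types, and that a solution of $\mathcal D\phi=0$ never generates one. The key is that a solution may be `divided' by the sections of a line bundle on $Z$ and the quotient is an eigenvector of the Casimir operator. This use of the Casimir operator is borrowed from the translation principle and from~\cite{BB}. The estimates on $K$-types are in the spirit of~\cite{SV,V}.

\section{The general transform}\label{general}
Let $\theta$ be the Cartan involution, $\g=\kk\oplus\p$ the complexified Cartan decomposition, and $K=G^\theta$. There is a $\theta$-stable parabolic subalgebra $\q=\lv\oplus\uu$ with $Z=G/\bar Q$, where $\bar\q=\lv\oplus\bar\uu$. Choose a Cartan subalgebra $\tc$ of $\lv\cap\kk$, let $\mathfrak h$ be its centraliser in~$\g$, and choose $\theta$-stable positive roots that include those of~$\uu$. As usual $\rho$ and $\rho_c$ are the half-sums for $\g$ and $\kk$, and $\rho(\uu\cap\p)$ is the half-sum of the $\tc$-weights of $\uu\cap\p$. We use the Killing form to regard weights as elements of~$\g$. If $y$ is conjugate to a real element of~$\mathfrak h$, then $y^+$ denotes its dominant conjugate.

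The fibre $Y$ of $\mathcal Y$ is an irreducible $L$-module whose highest weight $\lambda$ is dominant for~$G$. Put $\Lambda=\lambda+\rho$. Since $Y$ is the space of $\uu$-invariants in a finite-dimensional $G$-module,
\begin{equation}\label{Ydominant}
\ip{\lambda'}{\alpha}\geq0\quad\mbox{for all weights $\lambda'$ of $Y$ and roots $\alpha$ of $\uu\cap\kk$.}
\end{equation}

If $T$ is a finite-dimensional $(\bar Q\cap K)$-module, write $\Gamma(T)$ for the holomorphic sections of the corresponding bundle on $C$ and $e:\Gamma(T)\to T$ for evaluation at the base point. The normal bundle of $C$ has fibre $\uu\cap\p$ and the bundle $\Lambda_\mu^{1,0}$ has fibre dual to $\xi=\bar\q\cap\p$. Let
$$Y^\sharp=Y\otimes\textstyle\bigwedge^{\mathrm{top}}(\uu\cap\p),\qquad V=\Gamma(Y^\sharp),\qquad
V^-=\Gamma(\xi\otimes Y^\sharp)\subseteq\p\otimes V.$$
By Serre duality, the two direct images in Theorem~\ref{main} have fibres dual to $V$ and~$V^-$. The action of $\xi\subset\bar\q$ on $Y$ induces a map $m:V^-\to V$.

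Now let $W$ be a $(\g,K)$-module, or else $C^\infty(G_0)$ under right translation. Consider the relative Lie algebra complex
$$\mathcal C^\bullet(W)=\Hom_{L_0\cap K_0}\big(\textstyle\bigwedge^\bullet(\bar\q/(\lv\cap\kk))\otimes Y\otimes\bigwedge^{\mathrm{top}}\uu,\,W\big).$$
For $W=C^\infty(G_0)$ this is the involutive complex on $X$ coupled with $\eta^*E$. The fibres of $\eta$ are contractible, so its cohomology is $H^\bullet(D,\mathcal O(E))$ by the coupled form of \cite[Proposition~2.3]{E}. Filtering by the number of arguments from~$\xi$ gives a spectral sequence, natural in~$W$, with
\begin{equation}\label{E1}
E_1^{p,q}(W)=H_{s-q}\big(\bar\uu\cap\kk,\Hom(\textstyle\bigwedge^p\xi\otimes Y^\sharp,W)\big)^{L_0\cap K_0}.
\end{equation}
Here we have applied Poincar\'e duality for $\bar\uu\cap\kk$. In the top row $q=s$, the map $\omega\mapsto\int_{K_0}k\circ\omega\circ e\circ k^{-1}\,dk$ identifies $E_1^{0,s}$ with $\Hom_{K_0}(V,W)$ and $E_1^{1,s}$ with $\Hom_{K_0}(V^-,W)$. The differential between them becomes
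\begin{equation}\label{operator}
(\mathcal D\phi)(r)=\textstyle\sum_iX_i\,\phi(v_i)-\phi(m(r))\quad\mbox{for }r=\sum_iX_i\otimes v_i\in V^-.
\end{equation}
The transform $\mathcal P$ is the edge map $H^s(\mathcal C^\bullet(W))\to E_1^{0,s}(W)$ for $W=C^\infty(G_0)$.

Let us call $\phi\in\Hom_{K_0}(V,W)$ a {\em solution in\/} $W$ if $\mathcal D\phi=0$. There is a universal one. Let $\mathcal A$ be the quotient of $U(\g)\otimes_{U(\kk)}V$ by the submodule generated by
$$\textstyle\sum_iX_i\otimes v_i-1\otimes m(r),\qquad r=\sum_iX_i\otimes v_i\in V^-.$$
Then solutions in $W$ are the same as $(\g,K_0)$-maps $\mathcal A\to W$.

Finally, the cohomology of $\mathcal C^\bullet(W)$ is $\operatorname{Ext}_{(\g,L\cap K)}$ from the generalised Verma module $U(\g)\otimes_{U(\bar\q)}(Y\otimes\bigwedge^{\mathrm{top}}\uu)$ into~$W$. This module has infinitesimal character~$\Lambda$, so Wigner's lemma gives the following familiar fact (cf.~\cite{CO}).

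\begin{lemma}\label{wigner}
The centre $Z(\g)$ of\/ $U(\g)$ acts on $H^\bullet(\mathcal C^\bullet(W))$ by the infinitesimal character~$\Lambda$.
\end{lemma}

\section{A particular line bundle}\label{line}
For each simple root $\beta$ occurring in~$\uu$, let $\uu_\beta$ be the sum of the root spaces for roots congruent to $\beta$ modulo those of~$\lv$. These are irreducible $\lv$-modules and they generate~$\uu$. Define
$$\nu=\mbox{the sum of the fundamental weights $\omega_\beta$ for which $\uu_\beta\not\subseteq\kk$}.$$
This is a $\theta$-invariant character of~$L$, independent of the choice of positive roots for~$\lv$. Both $\nu$ and $\rho-\nu$ are dominant. The roots of $\uu$ orthogonal to $\nu$ belong to the subalgebra generated by those $\uu_\beta$ that lie in~$\kk$, and for these $[\lv\cap\p,\uu_\beta]\subseteq\p\cap\uu_\beta=0$. Therefore
\begin{equation}\label{nu}
\parbox{.82\textwidth}{$\nu$ is positive on the weights of $\uu\cap\p$, and any root of $\uu\cap\kk$ orthogonal to $\nu$ is orthogonal to the weights of $\lv\cap\p$.}
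\end{equation}
Notice also that, as $\Lambda-\nu$ is dominant,
\begin{equation}\label{nearest}
|\Lambda-\sigma|>|\Lambda-\nu|\quad\mbox{if $\nu-\sigma$ is a non-zero sum of positive roots,}
\end{equation}
non-negative real coefficients being allowed in the sum.

\begin{lemma}\label{dominant}
The weight $2\rho(\uu\cap\p)-\nu$ is dominant for~$K$.
\end{lemma}
\begin{proof}
It is a character of $L\cap K$, so we need only consider a simple root $\alpha$ of $\kk$ occurring in $\uu\cap\kk$. Put $d=\ip{2\rho(\uu\cap\p)}{\alpha^\vee}$, an integer. As $\alpha^\vee$ is antidominant for $\lv\cap\kk$, we may choose the positive roots of $\lv$ afresh, $\theta$-stable and inducing the same positive roots of $\lv\cap\kk$, so that $\alpha^\vee$ is non-positive on all of them.

If $\beta$ is a root of $\g$ restricting to~$\alpha$, then $\alpha^\vee$ is a positive multiple of $\beta^\vee+\theta\beta^\vee$. Since $G$ is simply connected, $\alpha^\vee$ is thus a non-negative integral combination of simple coroots. Hence
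$$\ip{\nu}{\alpha^\vee}\leq\ip{\rho}{\alpha^\vee}=1+\tfrac12d+\tfrac12\textstyle\sum_\gamma\ip{\gamma}{\alpha^\vee}\leq1+\tfrac12d,$$
where $\gamma$ runs over the positive weights of $\lv\cap\p$. As $\ip{\rho}{\alpha^\vee}\geq1$, we have $d\geq0$. If $d\geq1$, integrality gives $\ip{\nu}{\alpha^\vee}\leq d$, as required.

If $d=0$, then $\ip{\rho}{\alpha^\vee}=1$ and $\alpha^\vee$ centralises $\lv\cap\p$. The first statement shows that $\alpha^\vee=\beta^\vee$, where $\beta=\theta\beta$ is simple and has its root space in~$\kk$. The second shows that $\alpha^\vee$ is orthogonal to the ideal $(\lv\cap\p)+[\lv\cap\p,\lv\cap\p]$ of~$\lv$. As $\beta$ is the lowest weight of $\uu_\beta$, this ideal acts trivially on~$\uu_\beta$. So $\uu_\beta$ is generated from the root space of $\beta$ by $\lv\cap\kk$ and lies in~$\kk$. Thus $\ip{\nu}{\alpha^\vee}=0$.
\end{proof}

Let $F$ be the irreducible $G$-module with highest weight~$\nu$, viewed as the sections of a line bundle on~$Z$, and let $V'=\Gamma(Y^\sharp\otimes\mathbb C_{-\nu})$. By \eqref{Ydominant} and Lemma~\ref{dominant}, every irreducible constituent of $Y^\sharp\otimes\mathbb C_{-\nu}$ has $K$-dominant highest weight. The Borel--Weil Theorem now shows that multiplication of sections on~$C$,
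$$F\otimes V'\ni f\otimes v\longmapsto fv\in V,$$
is {\em surjective\/}. The highest weights of $V$ have the form $\lambda'+2\rho(\uu\cap\p)$ for weights $\lambda'$ of~$Y$. Since $\nu$ is $\theta$-invariant, there is an involution $\theta_F$ of~$F$, compatible with $\theta$ and preserving evaluation at the base point. It commutes with~$K$ and so
\begin{equation}\label{even}
(\theta_Ff)v=fv.
\end{equation}

For a solution $\phi$ in~$W$, define
$$\psi:V'\to W\otimes F^*=\Hom(F,W)\quad\mbox{by}\quad\psi(v)(f)=\phi(fv).$$

\begin{lemma}\label{casimir}
If the Casimir operator of $\g$ acts on $W$ by a scalar~$b$, then it acts on $\psi(V')$ by $b+|\nu|^2-2\ip{\Lambda}{\nu}$.
\end{lemma}
\begin{proof}
It suffices to show that, summing over dual bases of~$\g$,
\begin{equation}\label{divide}
\textstyle\sum_iX_i\,\phi\big((X^if)v\big)=\ip{\lambda+2\rho}{\nu}\,\phi(fv),
\end{equation}
for then the eigenvalue in question is $b+\ip{\nu}{\nu+2\rho}-2\ip{\lambda+2\rho}{\nu}$.

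First sum over dual bases of $\p$ and consider $r=\sum_aX_a\otimes(X^af)v$. Its value at the base point is $\sum_ae(X^af)X_a\otimes e(v)$. For $X\in\xi$ we have $e(Xf)=\nu(X)e(f)=0$, because $\nu$ is $\theta$-invariant. So $\sum_ae(X^af)X_a$ lies in $\xi^\perp\cap\p=\bar\uu\cap\p$, which is contained in $\xi$ and acts trivially on~$Y$. By $K$-equivariance, $r\in V^-$ and $m(r)=0$. According to~\eqref{operator}, this part of the sum vanishes.

Next sum over dual bases of~$\kk$. We may suppose that $v$ lies in a constituent of $V'$ with highest weight~$\kappa$. Then $f|_C$ has type $\nu$ and $fv$ has type $\nu+\kappa$. Comparing the Casimir operators of $\kk$ on these three types, we obtain $\phi(fv)$ multiplied by $\ip{\nu+\kappa+2\rho_c}{\nu}$. As $\nu$ is orthogonal to the roots of~$\lv$, this equals $\ip{\lambda+2\rho}{\nu}$.
\end{proof}

Let us say that a $K$-type with highest weight $\kappa$ is {\em low\/} if
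$$\ip{\kappa+2\rho_c}{\nu}<\ip{\lambda+2\rho}{\nu},\quad\mbox{equivalently}\quad
\ip{\kappa}{\nu}<\ip{\lambda+2\rho(\uu\cap\p)}{\nu}.$$
The following estimate will be used twice. Weights are counted with multiplicity.

\begin{lemma}\label{estimate}
Let $\varpi$ be the sum of a $\tc$-weight of $Y$ and of a subset $\Psi$ of the $\tc$-weights of\/~$\q$. For real $y\in\tc$,
$$\ip{\varpi}{y}\leq\ip{\lambda+2\rho}{y^+}.$$
If equality holds and $y^+=\nu$, then $y=\nu$ and $\Psi$ contains all the weights of\/ $\uu\cap\p$.
\end{lemma}
\begin{proof}
The weight of $Y$ contributes at most $\ip{\lambda}{y^+}$. The set $\Psi$ contributes at most the sum of the positive eigenvalues of $\operatorname{ad}y$, which is $\ip{2\rho}{y^+}$. In case of equality, $\Psi$ contains every weight of $\g$ that is positive on~$y$. No weight of $\bar\uu$ can then be positive on~$y$, so $y$ is conjugate to $y^+$ under the Weyl group of~$L$. This group fixes~$\nu$, and \eqref{nu} finishes the proof.
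\end{proof}

\begin{proposition}\label{collapse}
If a $(\g,K)$-module $W$ has no low $K$-types, then $E_1^{p,q}(W)=0$ for $q<s$. Consequently, every solution in $W$ is in the range of the edge map and generates a module with infinitesimal character~$\Lambda$.
\end{proposition}
\begin{proof}
Suppose that the $K$-type $\kappa$ contributes to~\eqref{E1}. Filter $\bigwedge^p\xi$ so that $\bar\uu\cap\kk$ acts trivially on the quotients and apply Kostant's theorem~\cite{Ko1}. We find $w$ of length $s-q$ in the Weyl group of~$K$, with $w^{-1}$ positive on the positive roots of $\lv\cap\kk$, such that
\begin{equation}\label{kostant}
w(\kappa+\rho_c)-\rho_c=\lambda'+2\rho(\uu\cap\p)+(\mbox{a sum of distinct weights of }\xi).
\end{equation}
Each weight of $\bar\uu\cap\p$ on the right cancels one of $\uu\cap\p$. Also $\rho_c+w\rho_c$ is a sum of distinct positive roots of~$\kk$. Hence $\varpi=w(\kappa+2\rho_c)$ is as in Lemma~\ref{estimate}, and
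$$\ip{\kappa+2\rho_c}{\nu}=\ip{\varpi}{w\nu}\leq\ip{\lambda+2\rho}{\nu}.$$
Since $\kappa$ is not low, equality holds. So $w\nu=\nu$ and only weights of $\lv\cap\p$ occur in the last term of~\eqref{kostant}.

If $w\neq1$, choose a simple root $\alpha$ of $\kk$ with $w^{-1}\alpha<0$. It occurs in $\uu\cap\kk$, and it is orthogonal to $\nu$ because $0\leq\ip{\nu}{\alpha}=\ip{\nu}{w^{-1}\alpha}\leq0$. The left side of \eqref{kostant} is negative on~$\alpha^\vee$. The right side is non-negative by \eqref{Ydominant}, \eqref{nu}, and Lemma~\ref{dominant}. Thus $w=1$ and $q=s$.

It follows that the higher differentials vanish on $E^{0,s}$, so the edge map is onto the solutions. It commutes with $Z(\g)$ and Lemma~\ref{wigner} applies.
\end{proof}

\section{The range}\label{range}
It remains to show that $\mathcal A$ has no low $K$-types. We do not yet know that $\mathcal A$ has an infinitesimal character or even finite length. So let us deal with two kinds of quotient of~$\mathcal A$, by different methods, and then combine the results.

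\begin{proposition}\label{irreducible}
An irreducible quotient $W$ of $\mathcal A$ has no low $K$-types.
\end{proposition}
\begin{proof}
By the Langlands classification and the embedding of tempered representations in those induced from discrete series \cite[Chapter~VIII]{Kn}, we have
$$W\subseteq I=\Ind_{P}^{G_0}(\delta\otimes e^\zeta),\qquad P=M_PA_PN_P,$$
where the induction is normalised, $\delta$ is in the discrete series of~$M_P$, and $-\operatorname{Re}\zeta$ is in the closed positive chamber. Let $\Lambda_\delta$ be a Harish-Chandra parameter of~$\delta$, relative to a compact Cartan subalgebra $\tc_P$ of~$\mathfrak m_P$. Then $I$ has infinitesimal character $\Lambda_\delta+\zeta$.

Let $\phi\neq0$ be the given solution. The corresponding $\psi$ takes values in
$$I\otimes F^*\cong\Ind_P^{G_0}(\delta\otimes e^\zeta\otimes F^*).$$
Evaluation at the identity gives a non-zero map $\epsilon$ from $F\otimes V'$ to the space of~$\delta$. Consider the weights of $\mathfrak a_P$ whose weight spaces $F_a$ satisfy $\epsilon(F_a\otimes V')\neq0$. By \eqref{even} this set is symmetric under $a\mapsto-a$. Order all weights lexicographically, first by $-\operatorname{Re}\zeta$ and then by an element of the open positive chamber, breaking any remaining ties arbitrarily. If $a$ is the largest member of our set, then symmetry gives
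\begin{equation}\label{sign}
\ip{\operatorname{Re}\zeta}{a}\leq0.
\end{equation}
The weight spaces above $a$ span a $P$-submodule of~$F$. Since $G_0=PK_0$, the functions in $\psi(V')$ annihilate it everywhere, and they have non-zero image in the subquotient $\Ind_P^{G_0}(\delta\otimes F_a^*\otimes e^{\zeta})$, where $A_P$ acts on $F_a^*$ by~$e^{-a}$. By Kostant's theorem on tensor products~\cite{Ko2}, the infinitesimal characters occurring there have the form $\Lambda_\delta+\zeta-\sigma$, with $\sigma=\sigma_t+a$ a weight of $F$ for $\tc_P\oplus\mathfrak a_P$. Comparing Casimir eigenvalues by Lemma~\ref{casimir}, for some such $\sigma$ we have
$$2\ip{\Lambda_\delta+\zeta}{\sigma}-|\sigma|^2=2\ip{\Lambda}{\nu}-|\nu|^2.$$
Let $y\in\tc_P$ be the conjugate of~$\sigma_t$, under the Weyl group of the complexification of $\mathfrak m_P$, that lies in the same closed chamber as~$\Lambda_\delta$. Taking real parts and using~\eqref{sign},
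\begin{equation}\label{first}
2\ip{\Lambda}{\nu}-|\nu|^2\leq2\ip{\Lambda_\delta}{y}-|y|^2.
\end{equation}
As $\sigma_t=\frac12(\sigma+\theta\sigma)$ is an average of weights of~$F$, the difference $\nu-y^+$ is a non-negative combination of positive roots.

Now let $\kappa$ be any $K$-type of~$I$ and let $y'\in\tc$ be the $K$-dominant $K$-conjugate of~$y$. By Frobenius reciprocity, $\kappa$ contains a $(K_0\cap M_P)$-type of~$\delta$. It therefore has a $\tc_P$-weight equal to $\Lambda_\delta+\rho_n^P-\rho_c^P$ plus a sum of positive roots \cite[Theorem~9.20]{Kn}. Here $\rho_n^P$ and $\rho_c^P$ are the half-sums of the non-compact and compact roots of $\mathfrak m_P$ positive on~$\Lambda_\delta$. Hence
$$\ip{\kappa}{y'}\geq\ip{\Lambda_\delta+\rho_n^P-\rho_c^P}{y}.$$
Write $n_\kk$ and $n_\p$ for the sums of the positive eigenvalues of $\operatorname{ad}y$ on $\kk$ and~$\p$. The parts of $\kk$ and $\p$ orthogonal to $\mathfrak m_P\oplus\mathfrak a_P$ are isomorphic $\tc_P$-modules, so $\ip{\rho_n^P-\rho_c^P}{y}=\frac12(n_\p-n_\kk)$. Also $\ip{2\rho_c}{y'}=n_\kk$ and $\ip{\rho}{y^+}=\frac12(n_\p+n_\kk)$. Thus
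\begin{equation}\label{second}
\ip{\kappa+2\rho_c}{y'}\geq\ip{\Lambda_\delta}{y}+\ip{\rho}{y^+}\quad\mbox{for every $K$-type $\kappa$ of }I.
\end{equation}

One of these $K$-types is a constituent $\kappa_0$ of~$V$, and $\varpi=\kappa_0+2\rho_c$ is as in Lemma~\ref{estimate}. That lemma and \eqref{second} give $\ip{\Lambda_\delta}{y}\leq\ip{\Lambda}{y^+}$. Substituting in \eqref{first} yields $|\Lambda-y^+|\leq|\Lambda-\nu|$. By \eqref{nearest} we conclude that $y^+=\nu$ and that equality holds at each step. In particular $\ip{\Lambda_\delta}{y}=\ip{\Lambda}{\nu}$ and, by the last part of Lemma~\ref{estimate}, $y'=\nu$. Now \eqref{second} reads $\ip{\kappa+2\rho_c}{\nu}\geq\ip{\lambda+2\rho}{\nu}$.
\end{proof}

\begin{proposition}\label{character}
A quotient $W$ of $\mathcal A$ with infinitesimal character $\Lambda$ has no low $K$-types.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the full flag manifold of~$G$, let $\mathcal L_\sigma$ be its homogeneous line bundle with weight~$\sigma$, and let $\mathcal D_\lambda$ be the sheaf of differential operators on~$\mathcal L_\lambda$. As $\Lambda$ is regular and dominant, the Beilinson--Bernstein Theorem~\cite{BB} gives $W=\Gamma(\mathcal B,\mathcal W)$ for a $K$-equivariant $\mathcal D_\lambda$-module $\mathcal W$ generated by~$W$, and hence by $\phi(V)$.

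The sheaf $\mathcal W\otimes F^*$ has a $\g$-invariant filtration with quotients $\mathcal W\otimes\mathcal L_{-\sigma}$, for the weights $\sigma$ of~$F$. On these the Casimir operator acts by $|\Lambda-\sigma|^2-|\rho|^2$. The first step is the subsheaf $\mathcal W\otimes\mathcal L_{-\nu}$. By Lemma~\ref{casimir} the eigenvalue on $\psi(V')$ is $|\Lambda-\nu|^2-|\rho|^2$, which by \eqref{nearest} occurs at no other step. Therefore each $\psi(v)$ is a section of $\mathcal W\otimes\mathcal L_{-\nu}$, and
$$\phi(fv)=f\cdot\psi(v)$$
is its product with the section $f$ of~$\mathcal L_\nu$. In particular, $\psi(v)$ is annihilated by every $f\in F$ that vanishes on~$C$.

Let us find the common zeros of these~$f$. The bundle $\mathcal L_\nu$ maps $\mathcal B$ onto a flag manifold $Z'\subset\mathbb P(F^*)$ and $C$ maps onto a closed $K$-orbit~$C'$. The zero set in $Z'$ is $Z'\cap\mathbb P(F_C^*)$, where $F_C$ is the irreducible $K$-module obtained by restricting $F$ to~$C$. This set is fixed pointwise by~$\theta$. The fixed locus of $\theta$ in $Z'$ is a smooth projective variety whose tangent spaces are spanned by~$\kk$, so it is a union of closed $K$-orbits. But $\mathbb P(F_C^*)$ contains only one closed orbit. The zero set is therefore~$C'$. Since $V=FV'$, we conclude that $\mathcal W$ is supported on the inverse image $S\subseteq\mathcal B$ of~$C'$.

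By Kashiwara's lemma \cite[\S1.6]{HTT}, $\mathcal W$ has an exhaustive $K$-invariant filtration with quotients
$$\operatorname{Sym}^j\mathcal N\otimes\det\mathcal N\otimes\mathcal E,\qquad j\geq0,$$
where $\mathcal N$ is the normal bundle of $S$ and $\mathcal E$ is an equivariant module for the differential operators on~$\mathcal L_\lambda|_S$. Any $K$-type $\kappa$ of $W$ maps non-trivially to the sections of one of these quotients. By equivariance, it does so after restriction to the fibre $S_0$ of $S$ over the base point of~$C'$.

The vector field of $\nu\in\tc$ vanishes along~$S_0$. So $\nu$ acts on $\mathcal E|_{S_0}$ by the same scalar as on $\mathcal L_\lambda|_{S_0}$, namely $\ip{\lambda}{\nu}$. Along $S_0$ the bundle $\mathcal N$ has fibre $\uu\cap\p$, where $\nu$ has positive eigenvalues. Thus $\nu$ has an eigenvalue on $\kappa$ that is at least $\ip{\lambda+2\rho(\uu\cap\p)}{\nu}$. The largest eigenvalue is $\ip{\kappa}{\nu}$, so $\kappa$ is not low.
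\end{proof}

\begin{theorem}\label{nolow}
The module $\mathcal A$ has no low $K$-types.
\end{theorem}
\begin{proof}
Let $\mathcal A_1$ be the submodule generated by the low $K$-types and suppose that it is non-zero. As $U(\g)$ is Noetherian, $\mathcal A_1$ has a maximal proper submodule~$\mathcal A_2$. The irreducible module $\mathcal A_1/\mathcal A_2$ has a low $K$-type. By Proposition~\ref{irreducible}, there is no non-zero map $\mathcal A\to\mathcal A_1/\mathcal A_2$.

On the other hand, $\mathcal A/\mathcal A_1$ has no low $K$-types, so by Proposition~\ref{collapse} it has infinitesimal character~$\Lambda$. An element of $Z(\g)$ in the kernel of this character therefore induces a map $\mathcal A\to\mathcal A_1/\mathcal A_2$, which must vanish. Hence $\mathcal A/\mathcal A_2$ has infinitesimal character~$\Lambda$. It has a low $K$-type, contradicting Proposition~\ref{character}.
\end{proof}

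\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{nolow} and Proposition~\ref{collapse}, the universal solution comes from a cocycle in $\mathcal C^s(\mathcal A)$. Any smooth solution $\phi$ of $\mathcal D\phi=0$ defines a map $\mathcal A\to C^\infty(G_0)$. This carries our cocycle to a class in $H^s(D,\mathcal O(E))$ whose transform is~$\phi$. So the range of $\mathcal P$ is the kernel of~$\mathcal D$.

For injectivity we use Wong's theorem~\cite{Wong}: $H^s(D,\mathcal O(E))$ is an admissible Fr\'echet representation whose Harish-Chandra module is cohomologically induced. In the good range this module is irreducible \cite[Theorem~8.2]{KV}. As $\mathcal P$ is continuous and equivariant, it suffices to find a non-zero solution.

The algebraic local cohomology of $\mathcal Y$ along~$C$, in degree equal to the codimension, is a $(\g,K)$-module in which the sections annihilated by the ideal of $C$ form a copy of~$V$. This inclusion is a solution. To see this, suppose that $\sum_if_iX_i$, with local functions $f_i$, takes values in the isotropy subalgebras along~$C$. We may alter the $f_i$ off $C$ so that it does so everywhere. The operator $\sum_iX_i\circ f_i$ on $\mathcal Y$ then has order zero. It is the isotropy action on $Y$ plus a multiple of the trace of the isotropy action on~$\g/\bar\q$, and this trace vanishes on~$\xi$. Applying this in a local frame for $\mathcal Y$ gives $\mathcal D\phi=0$. Thus $\mathcal A\neq0$. Being finitely generated with an infinitesimal character, $\mathcal A$ has finite length, and its matrix coefficients provide non-zero solutions in $C^\infty(G_0)$.
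\end{proof}

\section{Some particular transforms}\label{particular}
Let us first return to the holomorphic setting. Let $\mathcal M_D$ be the component of the base point in $\{gK\in G/K\mid gC\subset D\}$. Apart from degenerate cases, such as the Hermitian holomorphic one, this is the cycle space of~\cite{FHW}. Both $\mathcal P$ and $\mathcal D$ are restrictions of their holomorphic counterparts on~$\mathcal M_D$. Since $M$ is totally real in $\mathcal M_D$ and of maximal dimension, a holomorphic solution is determined by its restriction to~$M$. Theorem~\ref{main} therefore gives the following.

\begin{corollary}
The holomorphic double fibration transform identifies $H^s(D,\mathcal O(E))$ with the holomorphic solutions of $\mathcal D\phi=0$ on $\mathcal M_D$. Every smooth solution on $M$ extends to such a solution.
\end{corollary}

Next, there is an algebraic consequence. If $\mathcal A$ had a proper non-zero submodule, the smooth solutions vanishing on it would form a proper non-zero closed invariant subspace of $H^s(D,\mathcal O(E))$. So $\mathcal A$ is irreducible and, by its matrix coefficients, dual to the Harish-Chandra module of this cohomology. When $Y$ is one-dimensional, this dual is the module $A_\q(\lambda)$ of~\cite{VZ}. We have obtained a presentation by generators and relations.

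\begin{corollary}\label{presentation}
Suppose that $\lambda$ is a dominant character of~$L$. Then $A_\q(\lambda)$ is generated by its $K$-type $\lambda+2\rho(\uu\cap\p)$ subject only to the linear relations~\eqref{operator}. For any $(\g,K)$-module~$W$,
$$\Hom_{\g,K}(A_\q(\lambda),W)=\{\phi\in\Hom_K(V,W)\mid\mathcal D\phi=0\}.$$
\end{corollary}

This covers all irreducible unitary representations with non-zero $(\g,K)$-cohomology~\cite{VZ}. Nothing is assumed about~$W$, which need be neither unitary nor $Z(\g)$-finite.

Now suppose that $L_0$ is a compact torus, so that we are dealing with the discrete series. Then $V$ has highest weight $\kappa_0=\Lambda+\rho(\uu\cap\p)-\rho_c$ and $m=0$. The highest weights of $V^-$ have the form $\kappa_0-\beta$, for positive non-compact roots~$\beta$. Conversely, every $K$-type of this form is low, by~\eqref{nu}, and so does not occur in~$\mathcal A$. Hence $\mathcal D\phi=0$ is equivalent to Schmid's equation, which asks that $\p\otimes V\to W$ vanish on all these $K$-types.

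\begin{corollary}
For every discrete series representation of $G_0$, a non-zero solution of Schmid's equation in any $(\g,K)$-module generates a copy of its Harish-Chandra module. The smooth solutions on $M$ form the maximal globalisation of its dual.
\end{corollary}

The customary hypothesis for this conclusion, used for example in Yamashita's description of the embeddings of discrete series~\cite{Y}, is that the parameter be {\em far from the walls\/}. As in~\cite{HP}, it requires $\kappa_0+\rho_c$ to remain $K$-dominant after subtracting any set of positive non-compact roots. For $\mathrm{SU}(n,n)$ with all simple roots non-compact, this demands $\ip{\lambda}{\alpha^\vee}\geq n-2$ for every simple root $\alpha$ of~$\kk$. We now see that no such hypothesis is needed.

Finally, dominance of $\lambda$ cannot be dropped from Theorem~\ref{main}. Let $D$ be the open orbit of $\mathrm{SU}(2,1)$ in $\mathbb F_{1,2}(\mathbb C^3)$ for which both simple roots are non-compact. This is the domain of \cite[\S4]{E} with $n=2$. Take $\lambda=-\rho$, so that $E$ is the square root of the canonical bundle. Then $C=\mathbb{CP}_1$, the bundle $Y^\sharp$ is trivial, and $\xi$ is $\mathcal O(-1)\oplus\mathcal O(-1)$. Hence $V^-=0$ and every function on $M$ satisfies $\mathcal D\phi=0$. By Lemma~\ref{wigner}, whose proof is valid for all~$\lambda$, the range consists of eigenfunctions of the Laplacian. As with helicity zero in the classical Penrose transform, an equation of second order is required. The present argument says nothing further about singular parameters, nor about flag domains that are not measurable.

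\begin{thebibliography}{99}
\bibitem{B} L. Barchini, {\em Szeg\H{o} mappings, harmonic forms, and Dolbeault cohomology}, J. Funct. Anal. {\bf118} (1993), 351--406.
\bibitem{BKZ} L. Barchini, A.W. Knapp, and R. Zierau, {\em Intertwining operators into Dolbeault cohomology representations}, J. Funct. Anal. {\bf107} (1992), 302--341.
\bibitem{BB} A. Beilinson and J. Bernstein, {\em Localisation de $\g$-modules}, C. R. Acad. Sci. Paris {\bf292} (1981), 15--18.
\bibitem{CO} W. Casselman and M.S. Osborne, {\em The $\mathfrak n$-cohomology of representations with an infinitesimal character}, Compositio Math. {\bf31} (1975), 219--227.
\bibitem{E} M.G. Eastwood, {\em A double fibration transform for complex projective space}, arXiv:1209.1801.
\bibitem{EPW} M.G. Eastwood, R. Penrose, and R.O. Wells, Jr., {\em Cohomology and massless fields}, Comm. Math. Phys. {\bf78} (1981), 305--351.
\bibitem{EW} M.G. Eastwood and J.A. Wolf, {\em A duality for the double fibration transform}, Contemp. Math. {\bf584}, Amer. Math. Soc., 2012.
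\bibitem{FHW} G. Fels, A.T. Huckleberry, and J.A. Wolf, {\em Cycle Spaces of Flag Domains}, Birkh\"auser, 2006.
\bibitem{HP} R. Hotta and R. Parthasarathy, {\em Multiplicity formulae for discrete series}, Invent. Math. {\bf26} (1974), 133--178.
\bibitem{HTT} R. Hotta, K. Takeuchi, and T. Tanisaki, {\em D-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.
\bibitem{Kn} A.W. Knapp, {\em Representation Theory of Semisimple Groups}, Princeton Univ. Press, 1986.
\bibitem{KV} A.W. Knapp and D.A. Vogan, Jr., {\em Cohomological Induction and Unitary Representations}, Princeton Univ. Press, 1995.
\bibitem{Ko1} B. Kostant, {\em Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. {\bf74} (1961), 329--387.
\bibitem{Ko2} B. Kostant, {\em On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. {\bf20} (1975), 257--285.
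\bibitem{SV} S.A. Salamanca-Riba and D.A. Vogan, Jr., {\em On the classification of unitary representations of reductive Lie groups}, Ann. of Math. {\bf148} (1998), 1067--1133.
\bibitem{S} W. Schmid, {\em Homogeneous complex manifolds and representations of semisimple Lie groups}, thesis, Berkeley, 1967; reprinted in Math. Surveys Monogr. {\bf31}, Amer. Math. Soc., 1989.
\bibitem{V} D.A. Vogan, Jr., {\em The algebraic structure of the representations of semisimple Lie groups~I}, Ann. of Math. {\bf109} (1979), 1--60.
\bibitem{VZ} D.A. Vogan, Jr. and G.J. Zuckerman, {\em Unitary representations with non-zero cohomology}, Compositio Math. {\bf53} (1984), 51--90.
\bibitem{WW} R.O. Wells, Jr. and J.A. Wolf, {\em Poincar\'e series and automorphic cohomology on flag domains}, Ann. of Math. {\bf105} (1977), 397--448.
\bibitem{Wong} H.-W. Wong, {\em Dolbeault cohomological realization of Zuckerman modules associated with finite rank representations}, J. Funct. Anal. {\bf129} (1995), 428--454.
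\bibitem{Y} H. Yamashita, {\em Embeddings of discrete series into induced representations of semisimple Lie groups~I}, Japan. J. Math. {\bf16} (1990), 31--95.
\end{thebibliography}

\end{document}
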